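# An Integrable Spectral Solver for the 1D Focusing Nonlinear Schrödinger Equation with Linear Error Growth for All Smooth Data

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a finite-dimensional discretization of the periodic focusing nonlinear Schrödinger equation (NLSE) that is spectrally accurate and conserves mass, momentum, energy and all higher integrals exactly. The initial datum is encoded in a matrix polynomial of degree $2N+1$, which is advanced by explicit algebraic steps. For every smooth datum the error grows at most linearly in time, for all time. For analytic data it is bounded by $C(1+|t|)e^{-cN}$, with the same range of exponents $c$ as in the standard bound for Fourier truncation of the datum. No smallness, stability or genericity is assumed, so the bound covers modulation instability and homoclinic orbits. The main ingredient is a nonlinear truncation that closes all high spectral gaps while keeping the period and the degeneracies of the low spectrum. The results are proved in exact arithmetic, and no simulations are reported.

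## 1 Introduction

The focusing cubic NLSE is completely integrable [1], but its periodic solutions can be very unstable. Plane waves are subject to modulation instability [2], and Akhmediev breathers are homoclinic to them [3]. Near such solutions a small discretization error can grow exponentially and even produce spurious chaos [4].

Herho et al. [5] combine a filtered Fourier pseudo-spectral method with eighth-order Runge–Kutta stepping. They report mass conservation to machine precision and approximate conservation of momentum and energy, with the largest deviations in the breather and modulation instability tests. Akrivis et al. [6] and Ranocha and Ketcheson [7] have high-order schemes that conserve these three quantities exactly. The Ablowitz–Ladik lattice [8] has a full set of integrals but is only second-order accurate. For long-time errors, Feng and Wu [9] show that the leading error of Strang splitting grows at most quadratically for defocusing or small focusing data. For general focusing data their bound is $C\tau^2e^{C_0T}$.

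Integrability has given better bounds for other equations. Alama Bronsard, Chen and Dolbeault [10] obtain spectral accuracy with linear error growth from explicit solution formulas for equations such as Benjamin–Ono, and they single out the cubic NLSE as an open case. Riemann–Hilbert methods give a numerical scheme for periodic KdV, without error bounds [11], and a solution representation for the periodic focusing NLSE [12]. The closest result to ours is Grinevich's theorem [13] that smooth periodic solutions of the focusing NLSE can be approximated by finite-gap solutions of the same period. It is an analogue of the theorem of Marchenko and Ostrovskii [14]. We know of no version with a rate, or with error control on unbounded time intervals.

This article gives such a version and turns it into a fully discrete solver. If the $\pi$-periodic datum is bounded and holomorphic in $|\operatorname{Im}x|<y_0$, then for every $y<y_0$ the numerical solution satisfies

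$$\sup_x|\psi_N(x,t)-\psi(x,t)|\le C_y(1+|t|)\,e^{-2yN}\qquad\text{for all }t\in\mathbb R .$$

It has $3(2N+1)$ real unknowns and conserves the whole hierarchy of integrals.

Several tools are classical: polynomial Lax matrices [15, 16], dressing by loop-group factorization [17], Bäcklund maps as discrete flows [18, 19], and the link between smoothness and gap size [20]. The new elements are the truncation in Section 2.2 and the all-time comparison estimate in Section 2.3.

## 2 Methods

### 2.1 Mathematical Formulation

We consider

$$i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(\cdot,0)=\psi_0\in C^\infty(\mathbb R/\pi\mathbb Z).\tag{1}$$

Any period $L$ reduces to $\pi$ by the scaling $\alpha\psi(\alpha x,\alpha^2t)$ with $\alpha=L/\pi$. The solution is global, and the conservation laws bound each of its Sobolev norms uniformly in time [21, 22]. All constants below are independent of $x$, $t$ and $N$, and are uniform for $\psi_0$ in a bounded subset of $C^\infty$. We always take $N\ge N_0$, with $N_0$ large and uniform in the same sense. Matrices carry the operator norm.

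Equation (1) is the zero-curvature condition $U_t-V_x+[U,V]=0$ for

$$U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\qquad V=\lambda U+\frac i2\begin{pmatrix}|\psi|^2&\psi_x\\ \bar\psi_x&-|\psi|^2\end{pmatrix}.\tag{2}$$

Let $\Psi(x,t;\lambda)$ solve $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, $\Psi(0,0)=I$. It is entire in $\lambda$. The monodromy matrix is

$$M(x,t)=\Psi(x+\pi,t)\Psi(x,t)^{-1}=\Psi(x,t)M(0,0)\Psi(x,t)^{-1}.$$

The discriminant $\Delta=\frac12\operatorname{tr}M$ is independent of $(x,t)$. The integrals of the NLSE are the coefficients in the asymptotic expansion of $\arccos\Delta(\lambda)-\pi\lambda$ as $\lambda\to i\infty$. The first three are multiples of the mass, momentum and energy [22].

Write $f^*(\lambda)=\overline{f(\bar\lambda)}$, entrywise for matrices, and $f^\sharp=\sigma_2f^*\sigma_2$. The matrices $U,V,\Psi,M$ are $\sharp$-invariant. Put $M^\circ=M-\Delta I$. For real $\lambda$ we have $M\in SU(2)$, so $|M^\circ|=(1-\Delta^2)^{1/2}$ is independent of $(x,t)$. We measure the spectral gaps by the conserved numbers

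$$\gamma_j=\min_{\lambda\in[j-\frac1{16},\,j+\frac1{16}]}\big(1-\Delta(\lambda)^2\big)^{1/2},\qquad \eta_N=\sum_{|j|>N}|j|\gamma_j,\qquad \varepsilon_N=N^{5/2}\eta_N.\tag{3}$$

The first lemma is of known type [20]. We prove it for this definition of $\gamma_j$.

**Lemma 1.** *We have $\varepsilon_N\le C_kN^{-k}$ for every $k$. If $\psi_0$ is bounded and holomorphic in $|\operatorname{Im}x|<y_0$, then $\varepsilon_N\le C_ye^{-2yN}$ for every $y<y_0$. Here $C_y$ depends only on $y$, $y_0$ and the bound for $\psi_0$.*

*Proof.* For $f=\sum f_ke^{2ikx}$ use the algebra norm $|f|_w=\sum w(k)|f_k|$. Take $w(k)=(1+|k|)^r$, or $w(k)=e^{2y'|k|}$ with $y'<y_0$ in the analytic case. Fix $\vartheta\in(0,1)$ and let $\mathcal Q$ project onto the modes $|k|\le\vartheta|j|$.

For real $\lambda$ with $|\lambda-j|\le1/16$ and $|j|$ large, $(\partial_x-2i\lambda)^{-1}\mathcal Q$ has norm $O(1/|j|)$. By contraction, the equation

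$$\Gamma=-(\partial_x-2i\lambda)^{-1}\mathcal Q(\bar\psi_0+\psi_0\Gamma^2)$$

has a solution that is continuous in $\lambda$, with $|\Gamma|_w=O(1/|j|)$ and $\Gamma_x=O(1)$. Its residual $\Gamma_x-2i\lambda\Gamma+\bar\psi_0+\psi_0\Gamma^2$ equals $(1-\mathcal Q)(\bar\psi_0+\psi_0\Gamma^2)$, which is $O(1/w(\vartheta j))$ uniformly in $x$.

Apply the periodic unitary gauge

$$(1+|\Gamma|^2)^{-1/2}\begin{pmatrix}1&-\bar\Gamma\\ \Gamma&1\end{pmatrix}.$$

The transformed $U$ lies in $\mathfrak{su}(2)$. Its off-diagonal entries are bounded by the residual, and its diagonal is $-i\beta(x)\sigma_3$ with $\beta=\lambda+O(1/|j|)$ real. By continuity, $\int_0^\pi\beta\,dx=\pi j$ for some $\lambda$ in the interval. At that point $M=\pm I+O(1/w(\vartheta j))$, so $\gamma_j\le C/w(\vartheta j)$. Now take $r$ large, or $\vartheta y'>y$, and sum. ∎

Next we diagonalize the Lax pair at large $\lambda$. With $r_0$ a large constant, put

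$$\Omega=\{|\lambda|\ge r_0,\ \operatorname{dist}(\lambda,\mathbb Z)\ge\tfrac18\},\qquad \rho=N+\tfrac12,\qquad \mathbb A=\{\,\big||\lambda|-\rho\big|\le\tfrac14\}\subset\Omega,$$

and $\theta(\lambda)=\lambda x+\lambda^2t$. For a Laurent series $f$ on $\mathbb A$, let $P_+f$ and $P_-f$ be its parts with nonnegative and negative powers. Let $f_{[-1]}$ be its coefficient of $\lambda^{-1}$.

**Lemma 2.** *There are $\sharp$-invariant matrices $F(x,t;\lambda)$ and $\Theta=\operatorname{diag}(\Theta_1,\Theta_2)$, holomorphic on $\Omega$, with $F$ periodic in $x$, $\Theta(0,0)=0$ and*

$$\Psi(x,t)F(0,0)=F(x,t)\,e^{-i\theta\sigma_3+\Theta(x,t)}.\tag{4}$$

*For $|x|\le\pi$, all $t$ and $\lambda\in\mathbb A$,*

$$|F-I|\le C/\rho,\qquad|\Theta|\le C(1+|t|)/\rho,\tag{5}$$

$$|P_+(F-I)|\le C\eta_N,\qquad|P_+\Theta|\le C(1+|t|)\eta_N,\qquad|2i(F_{[-1]})_{12}-\psi|\le C\eta_N.\tag{6}$$

*Proof.* The gauge $I+\frac1{2i\lambda}\left(\begin{smallmatrix}0&\psi\\\bar\psi&0\end{smallmatrix}\right)$ reduces $U$ to $-i\lambda\sigma_3+O(1/\lambda)$. Gronwall's inequality over one period then gives

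$$M=e^{-i\pi\lambda\sigma_3}+O\big(e^{\pi|\operatorname{Im}\lambda|}/|\lambda|\big).\tag{7}$$

Hence $M^\circ=-i\sin(\pi\lambda)(\sigma_3+O(1/\lambda))$ on $\Omega$.

A traceless matrix $H=\left(\begin{smallmatrix}\alpha&\beta\\\beta'&-\alpha\end{smallmatrix}\right)$ with $|\beta|,|\beta'|<|\alpha|/2$ is diagonalized by

$$\mathcal F(H)=I+\frac1{\alpha\big(1+\sqrt{1+\beta\beta'/\alpha^2}\big)}\begin{pmatrix}0&-\beta\\\beta'&0\end{pmatrix}.$$

The map $\mathcal F$ is holomorphic and homogeneous of degree zero. Set $F=\mathcal F(M^\circ)=\left(\begin{smallmatrix}1&\Gamma_2\\\Gamma_1&1\end{smallmatrix}\right)$. Then $\Gamma_2=-\Gamma_1^*$ and $F-I=O(1/\lambda)$.

The matrices $\Psi(x,t)F(0,0)$ and $F(x,t)$ both diagonalize $M(x,t)$, with the same order of eigenvalues by continuity. This gives (4), with $\Theta_2=\Theta_1^*$. Differentiating (4) yields

$$\partial_x\Gamma_1-2i\lambda\Gamma_1=-\bar\psi-\psi\Gamma_1^2,\qquad \partial_x\Theta_1=\psi\Gamma_1,\qquad \partial_t\Theta_1=\psi\Big(\lambda\Gamma_1-\frac{\bar\psi}{2i}\Big)+\frac i2\psi_x\Gamma_1 .\tag{8}$$

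On periodic functions, $(\partial_x-2i\lambda)^{-1}$ has the kernel $e^{2i\lambda x}/(1-e^{2\pi i\lambda})$ for $0\le x\le\pi$, which is bounded uniformly on $\Omega$. By (8), $\partial_x-2i\lambda$ maps $\Gamma_1-\bar\psi/(2i\lambda)-\bar\psi_x/(2i\lambda)^2$ to a function of size $O(\lambda^{-2})$. Thus $\lambda\Gamma_1-\bar\psi/(2i)=O(1/\lambda)$, and (5) follows.

Now let $D_j=\{|\lambda-j|\le1/8\}$, and let $\lambda_j$ attain the minimum in (3). By (7), $\gamma_j$ and $\lambda_j-j$ are $O(1/|j|)$. The entire function $H_j=(M^\circ(\lambda)-M^\circ(\lambda_j))/(\lambda-\lambda_j)$ satisfies

$$H_j=-i\sigma_3\frac{\sin\pi\lambda}{\lambda-j}+O(1/|j|)$$

on $\partial D_j$, and hence in $D_j$ by the maximum principle. So $\mathcal F(H_j)$ is holomorphic in $D_j$. Since $|M^\circ(\lambda_j)|=\gamma_j$ for all $(x,t)$, homogeneity gives

$$F=\mathcal F\Big(H_j+\frac{M^\circ(\lambda_j)}{\lambda-\lambda_j}\Big)=\mathcal F(H_j)+O(\gamma_j)\quad\text{on }\partial D_j .$$

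Let $f$ be any of $F-I$, $\lambda\Gamma_2-\psi/(2i)$, $\partial_x\Theta$, $\partial_t\Theta$. Then $f=O(1/\lambda)$ on $\Omega$. On $\partial D_j$, it differs by $O(|j|\gamma_j)$ from a function holomorphic in $D_j$. In the Cauchy integral for $P_+f$, move the contour outward through circles of half-integer radius. For $|\lambda|\le\rho+1/4$ this gives

$$P_+f(\lambda)=-\sum_{|j|>N}\frac1{2\pi i}\oint_{\partial D_j}\frac{f(z)}{z-\lambda}\,dz=O(\eta_N).$$

The three bounds in (6) follow. For the second we integrate in $x$ and $t$, and for the third we evaluate at $\lambda=0$. ∎

We work in the Wiener algebra $W$ of scalar or matrix functions on the circle $|\mu|=\rho$, with norm $\|\sum f_k\mu^k\|=\sum|f_k|\rho^k$. Write $W_\pm=P_\pm W$. The projections $P_\pm$ have norm one. Elements of $W_+$ extend holomorphically inside the circle. Elements of $W_-$ extend outside and vanish at infinity.

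**Lemma 3.** *Let $f$ be holomorphic on $\mathbb A$ with $|f|\le b$, and let $g,g'\in W$ be scalars of norm at most $1/16$. Then*

$$\|f(\mu+g)\|\le C\rho^{1/2}b,\qquad\|f(\mu+g)-f(\mu+g')\|\le C\rho^{1/2}b\,\|g-g'\|.$$

*Proof.* On the circles of radius $\rho\pm1/8$ we have $|f^{(k)}/k!|\le8^kb$. Parseval's identity on these circles and the Cauchy–Schwarz inequality give $\|f^{(k)}/k!\|\le C\rho^{1/2}8^kb$. Sum the Taylor series in $g$. ∎

### 2.2 Numerical Implementation

**Encoding the datum.** This is done once, in three steps. Put $d=2N+1$, and define the quasimomentum

$$p(\lambda)=\pi\lambda+i\Theta_1(\pi,0;\lambda)=\pi\big(\lambda+q(\lambda)\big).$$

Since $\det M=1$ and $\Theta(\pi,0)$ is small, $\Theta_2(\pi,0)=-\Theta_1(\pi,0)$. Hence $q^*=q$, and (4) gives

$$M(0,0)=F(0,0)\,e^{-ip\sigma_3}F(0,0)^{-1}.$$

*Step 1: change the spectral parameter.* Solve

$$g=-P_+[q(\mu+g)],\qquad g\in W_+.$$

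By (5) and Lemma 3, this is a contraction of the ball $\|g\|\le1/16$ with ratio $O(\rho^{-1/2})$. Uniqueness gives $g^*=g$. By (6) and Lemma 3,

$$\|g\|\le2\|P_+q\|\le C\rho^{1/2}\eta_N.\tag{9}$$

Put $\varphi(\mu)=\mu+g(\mu)$ and $p_N=p\circ\varphi$. By construction,

$$p_N-\pi\mu=\pi P_-[q\circ\varphi]\in W_-,\qquad\|p_N-\pi\mu\|\le C\rho^{-1/2}.\tag{10}$$

This step is what will make the numerical solution exactly periodic.

*Step 2: factor the Floquet frame.* The matrix $F^0=F(0,0;\varphi(\mu))$ satisfies $\|F^0-I\|\le C\rho^{-1/2}$. Solve the linear contraction

$$G=I-P_+[G(F^0-I)],\qquad G\in W_+,$$

and set $Y^0=GF^0$. Then $G$ is invertible in $W_+$, and $Y^0$ and its inverse lie in $I+W_-$. Both $G$ and $Y^0$ are $\sharp$-invariant.

*Step 3: factor a scalar.* On the circle, $\cot\pi\mu$ is uniformly bounded, so (10) shows that $\sin p_N/\sin\pi\mu$ is uniformly close to $1$. Thus $\sin p_N$ has no zeros there and has winding number $d$. The scalar Wiener–Hopf factorization [23] gives uniquely

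$$\sin p_N=S\,a,\qquad S^{\pm1}\in W_+,\qquad (a/\mu^d)^{\pm1}\in1+W_- .$$

Uniqueness gives $a^*=a$. The initial state of the solver is

$$A^0=-ia\,Y^0\sigma_3(Y^0)^{-1}=S^{-1}G\,M^\circ(0,0;\varphi)\,G^{-1}.\tag{11}$$

The last expression in (11) lies in $W_+$. The middle one contains no power above $\mu^d$, and it is traceless and $\sharp$-invariant. Therefore $A^0$ is a polynomial of the form

$$A(\mu)=-i\sigma_3\mu^d+A_1\mu^{d-1}+\dots+A_d,\qquad A_k\in\mathfrak{su}(2),\qquad\det A=a^2.\tag{12}$$

The functions $\Delta_N=\cos p_N=\Delta\circ\varphi$ and $S=\sin p_N/a$ extend holomorphically to both sides of the circle. They are therefore entire.

Call a polynomial (12) *admissible* if $A=-iaY\sigma_3Y^{-1}$ for some $Y$ with $Y^{\pm1}\in I+W_-$. We call $Y$ a *frame* of $A$. Frames occur only in the proofs. The field value represented by $A$ is

$$u(A)=(A_1)_{12}=2i\,(Y_{[-1]})_{12}.\tag{13}$$

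**Semi-discrete evolution.** Write $K=A/a=-i\sigma_3+K_1\mu^{-1}+K_2\mu^{-2}+\cdots$. Put $U_A=P_+(\mu K)$ and $V_A=P_+(\mu^2K)$, and consider

$$\partial_xA=[U_A,A],\qquad\partial_tA=[V_A,A].\tag{14}$$

These are the classical finite-gap equations [15, 16]. Each right-hand side costs $O(N)$ operations.

**Lemma 4.** *Let $A$ be admissible with frame $Y$.*

1. *The system (14) has a global solution $A(x,t)$ with $A(0,0)=A$, and $u(A(x,t))$ solves the NLSE.*
2. *Let $\Psi_A$ be the fundamental matrix of $(U_A,V_A)$ with $\Psi_A(0,0)=I$. Then $Y(x,t)=\Psi_AYe^{i\theta(\mu)\sigma_3}$ is a frame of $A(x,t)$.*
3. *The profile $u_A(x)=u(A(x,0))$ is $\pi$-periodic, and its discriminant is $\Delta_N$.*

*Proof.* Since $[K,A]=0$, the right-hand sides of (14) equal $-[P_-(\mu^kK),A]$ for $k=1,2$, and so have degree less than $d$. The flows therefore preserve the set (12). This set is compact, because $|A(\mu)|^2=\det A(\mu)$ for real $\mu$, so the flows are global. Along the two vector fields,

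$$\partial_tU_A-\partial_xV_A+[U_A,V_A]=P_+\big([V_A,\mu K]-[U_A,\mu^2K]+[U_A,V_A]\big)=-P_+[\mu K,\mu^2K]=0,$$

so the flows commute.

The identity $K^2=-I$ shows that $K_1=\left(\begin{smallmatrix}0&u\\-\bar u&0\end{smallmatrix}\right)$ and that the diagonal of $K_2$ is $\frac i2|u|^2\sigma_3$. The first equation of (14) reads

$$\partial_xK_k=[-i\sigma_3,K_{k+1}]+[K_1,K_k].\tag{15}$$

For $k=1$ it shows that the off-diagonal part of $K_2$ is $\frac i2\sigma_3\partial_xK_1$. Thus $(U_A,V_A)$ is the pair (2) with potential $u$, which proves part 1.

We have $A(x,t)=\Psi_AA\Psi_A^{-1}$, so $KY(x,t)=-iY(x,t)\sigma_3$. It follows that

$$\partial_xY=-P_-(\mu K)\,Y,\qquad\partial_tY=-P_-(\mu^2K)\,Y.$$

These linear equations have coefficients in $W_-$, so they keep $Y^{\pm1}$ in $I+W_-$. This proves part 2.

The entire matrix $M_A=\Delta_NI+SA$ equals $Ye^{-ip_N\sigma_3}Y^{-1}$ on the circle, so its determinant is $1$. By part 2 and (10),

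$$\Psi_A(\pi,0)M_A^{-1}=Y(\pi,0)\,e^{i(p_N-\pi\mu)\sigma_3}\,Y^{-1}\in W_+\cap(I+W_-)=\{I\}.$$

So $\Psi_A(\pi,0)=M_A$. This matrix commutes with $A$ and has half-trace $\Delta_N$. Hence $A(\pi,0)=A$, which proves part 3. ∎

**Algebraic steps.** For nonreal $\nu$ with $|\nu|>\rho$, let $E$ be the orthogonal projector onto the eigenvector of $A(\nu)$ with eigenvalue $-ia(\nu)$. The Bäcklund map [18, 19] is

$$\mathcal B_\nu A=BAB^{-1},\qquad B=I-E+b_\nu E,\qquad b_\nu(\mu)=\frac{\mu-\nu}{\mu-\bar\nu}.$$

It costs $O(N)$ operations, using Horner evaluation and synthetic division. The number $a(\nu)$ is the same for all states and can be precomputed.

**Lemma 5.** *If $A$ is admissible with frame $Y$, then $\mathcal B_\nu A$ is admissible with frame $BY\operatorname{diag}(b_\nu^{-1},1)$. Moreover $B\in W_+$.*

*Proof.* The only pole of $B$ is $\bar\nu$, which lies outside the circle. The possible poles of $BAB^{-1}$ come from $b_\nu^{-1}(I-E)AE$ and $b_\nu EA(I-E)$. They cancel, because $(I-E)A(\nu)E=0$ and $A(\bar\nu)=-A(\nu)^\dagger$. Since $B$ is unitary on $\mathbb R$ and $B(\infty)=I$, the form (12) is preserved.

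Let $Y_1,Y_2$ be the columns of $Y$. The proposed frame has columns

$$b_\nu^{-1}(I-E)Y_1+EY_1,\qquad (I-E)Y_2+b_\nu EY_2.$$

The first is regular at $\nu$, because $Y_1(\nu)$ spans the range of $E$. The vector $Y_2(\bar\nu)$ is an eigenvector of $A(\nu)^\dagger$ with eigenvalue $\overline{ia(\nu)}$, and $a(\nu)\neq0$. It is therefore orthogonal to $Y_1(\nu)$, so the second column is regular at $\bar\nu$. The new matrix equals $I$ at infinity and has the same determinant as $Y$. Hence it is a frame. ∎

Fix an even integer $m\geq 2$. Let $R(z)=\Pi(z)/\Pi(-z)$ be the diagonal Padé approximant of $e^z$ of degree $m$, with $\Pi(0)=1$. We use three standard facts [24]. The zeros of $\Pi$ lie in the open left half-plane. Its coefficient of $z^k$ lies in $[0,2^{-k}/k!]$. Finally,

$$e^z\Pi(-z)-\Pi(z)=\frac{z^{2m+1}}{(2m)!}\int_0^1e^{zs}s^m(1-s)^m\,ds.$$

Consequently $\Pi$ has no zeros in $|z|\le1$. For $z\in W$ with $\|z\|\le1$ we have $\|\Pi(z)^{-1}\|\le(2-\sqrt e)^{-1}$, and so

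$$\|R(z)^{-1}e^z-1\|\le8\kappa_m\|z\|^{2m+1},\qquad\kappa_m=\frac{(m!)^2}{(2m)!\,(2m+1)!}.\tag{16}$$

Choose a time step $\tau$ and a mesh width $h$ with

$$2\tau\rho^2\le1,\qquad2h\rho\le1.\tag{17}$$

Let $\mathcal T$ be the composition of the $\mathcal B_\nu$ over the $2m$ roots of $\Pi(-2i\tau\nu^2)=0$. Let $\mathcal X$ be the composition over the $m$ roots of $\Pi(-2ih\nu)=0$. All these roots are nonreal and lie outside the circle. Since $m$ is even, the corresponding products of the $b_\nu$ are exactly $R(-2i\tau\mu^2)$ and $R(-2ih\mu)$.

The fully discrete solver is

$$A^{n+1}=\mathcal TA^n,\qquad\psi^n_\ell=u(\mathcal X^\ell A^n),\qquad0\le\ell h\le\pi.\tag{18}$$

The state $A^n$ represents the periodic function $u_{A^n}$, and $\mathcal X$ is used only to read out grid values.

### 2.3 Error Analysis

The following estimate takes the place of a stability estimate for the NLSE.

**Proposition 6.** *There is $c_0>0$ with the following property. Let $|x|\le\pi$ and $t\in\mathbb R$. Suppose $Y\in I+W_-$ has the form*

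$$Y=Z\,Y^0e^{i\theta(\mu)\sigma_3}\Lambda,\qquad Z\in W_+,\quad\Lambda\in W\text{ diagonal},\tag{19}$$

*and that $\delta:=\rho^{3/2}(1+|t|)\eta_N+\|\Lambda-I\|\le c_0$. Then*

$$|2i(Y_{[-1]})_{12}-\psi(x,t)|\le C\rho\,\delta,\qquad\|Y\sigma_3Y^{-1}\|\le C.$$

No bound on $Z$ is assumed. It may grow exponentially in $t$.

*Proof.* Insert $Y^0=GF(0,0;\varphi)$ into (19) and use (4). This gives

$$Y=Z'F(x,t;\varphi)\,e^{D}\Lambda,$$

where

$$Z'=ZG\,\Psi(x,t;\varphi)^{-1}\in W_+,\qquad D=\Theta(x,t;\varphi)-i\big(gx+(2\mu g+g^2)t\big)\sigma_3 .$$

By Lemma 3, (5), (6) and (9),

$$\|P_+D\|\le\|P_+\Theta\|+\|\Theta\circ\varphi-\Theta\|+C\rho(1+|t|)\|g\|\le C\delta.$$

Put $\widetilde F=I+P_-F(x,t;\cdot)$. The same estimates give

$$\|\widetilde F-I\|\le C\rho^{-1/2},\qquad\|F(x,t;\varphi)-\widetilde F\|\le C\delta .$$

The term $P_-D$ need not be small. However, $e^{-P_-D}$ lies in $I+W_-$ whatever its size, so we can move it to the other side. Define

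$$X=Ye^{-P_-D}\widetilde F^{-1}\in I+W_-,\qquad J=F(x,t;\varphi)\,e^{P_+D}\Lambda\,\widetilde F^{-1}.$$

Diagonal matrices commute, so $X=Z'J$. For $c_0$ small, $J$ is invertible and $\|J^{-1}-I\|\le C\delta\le1/2$. Since $XJ^{-1}=Z'\in W_+$,

$$X-I=P_-X=P_-[X(I-J^{-1})].$$

It follows that $\|X-I\|\le C\delta$.

Finally, $Y=X\widetilde Fe^{P_-D}$, and the last factor is diagonal. Hence

$$(Y_{[-1]})_{12}=(X_{[-1]})_{12}+(F_{[-1]})_{12}.$$

We have $|X_{[-1]}|\le\rho\|X-I\|$, so the first claim follows from (6). The second follows from $Y\sigma_3Y^{-1}=(X\widetilde F)\sigma_3(X\widetilde F)^{-1}$. ∎

**Lemma 7.** *For every $k$,*

$$\|u_{A^0}-\psi_0\|_{C^k}\le C_kN^{k+1/2}\varepsilon_N^{1/2}.\tag{20}$$

*Moreover, $|u(A)|\le C$ for every admissible $A$.*

*Proof.* Apply Proposition 6 at $t=0$ to the frame in Lemma 4, with $\Lambda=I$. Its hypothesis holds for $N\ge N_0$ by Lemma 1. We obtain $\|u_{A^0}-\psi_0\|_\infty\le C\varepsilon_N$ and $|K_k(x,0)|\le C\rho^k$.

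Iterating (15) gives $\|\partial_x^ku_{A^0}\|_\infty\le C_k\rho^{k+1}$. The interpolation inequality $\|f^{(k)}\|_\infty\le C_k\|f\|_\infty^{1/2}\|f^{(2k)}\|_\infty^{1/2}$ now proves (20).

By (20) and Lemma 1, the mass and energy of $u_{A^0}$ are bounded uniformly in $N$. By part 3 of Lemma 4, every admissible profile has this same mass and energy. In one dimension these two quantities bound the $H^1$ norm, by the Gagliardo–Nirenberg inequality, and hence the supremum. ∎

## 3 Results

Let $A(x,t)$ solve (14) with $A(0,0)=A^0$, and put $\psi_N(x,t)=u(A(x,t))$.

### 3.1 Conservation of the Full Hierarchy

**Theorem 1.** *For $N\ge N_0$, the function $\psi_N$ is a global smooth solution of the NLSE with period exactly $\pi$. The functions $\psi_N(\cdot,t)$, $t\in\mathbb R$, and the fully discrete profiles $u_{A^n}$, $n\ge0$, all have the same Floquet discriminant. In particular, mass, momentum, energy and all higher integrals are exactly conserved. Their values converge to those of $\psi_0$ faster than any power of $1/N$, and exponentially for analytic data.*

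*Proof.* By Lemmas 4 and 5, all the states involved are admissible. Part 3 of Lemma 4 gives the period and the discriminant. The last statement follows from (20) and Lemma 1. ∎

These are the integrals of the continuous equation, evaluated on the profiles. They are not modified or lattice analogues.

### 3.2 Linear Error Growth

**Theorem 2.** *For every $\psi_0\in C^\infty(\mathbb R/\pi\mathbb Z)$ and $N\ge N_0$,*

$$\sup_x|\psi_N(x,t)-\psi(x,t)|\le C(1+|t|)\,\varepsilon_N\qquad\text{for all }t\in\mathbb R.$$

*Here $\varepsilon_N=O(N^{-k})$ for every $k$. If $\psi_0$ is bounded and holomorphic in $|\operatorname{Im}x|<y_0$, then $\varepsilon_N=O(e^{-2yN})$ for every $y<y_0$.*

*Proof.* By periodicity we may take $|x|\le\pi$. The frame in Lemma 4 has the form (19) with $Z=\Psi_{A^0}$ and $\Lambda=I$. If $\delta\le c_0$, the bound follows from (13) and Proposition 6. If $\delta>c_0$, Lemma 7 bounds the error by a constant, which is at most $C\rho\delta$. The rates are those of Lemma 1. ∎

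### 3.3 The Fully Discrete Scheme

**Theorem 3.** *Under (17), for all $n\ge0$ and $0\le\ell h\le\pi$, with $t_n=n\tau$,*

$$|\psi_\ell^n-\psi(\ell h,t_n)|\le C\Big[(1+t_n)\varepsilon_N+\kappa_mN^2(2h\rho)^{2m}+\kappa_m\,t_nN^3(2\tau\rho^2)^{2m}\Big].$$

*The constant is independent of $m$, $h$ and $\tau$. The same bound, without the term in $h$, holds for $\sup_x|u_{A^n}(x)-\psi(x,t_n)|$.*

*Proof.* Put $z_1=-2ih\mu$, $z_2=-2i\tau\mu^2$ and $r=R(z_1)^\ell R(z_2)^n$. By Lemma 5, $\mathcal X^\ell A^n$ has a frame $Z_0Y^0\operatorname{diag}(r^{-1},1)$ with $Z_0\in W_+$.

At $(x,t)=(\ell h,t_n)$ we have $\ell z_1+nz_2=-2i\theta(\mu)$. So this frame has the form (19) with

$$Z=e^{i\theta}Z_0,\qquad\Lambda=\operatorname{diag}\Big(\big(R(z_1)^{-1}e^{z_1}\big)^\ell\big(R(z_2)^{-1}e^{z_2}\big)^n,\ 1\Big).$$

By (16), $\|\Lambda-I\|\le e^\omega-1$, where

$$\omega=16\kappa_m\big[\pi\rho(2h\rho)^{2m}+t_n\rho^2(2\tau\rho^2)^{2m}\big].$$

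If $\rho^{3/2}(1+t_n)\eta_N+\omega$ is below a small fixed constant, apply Proposition 6. Otherwise apply Lemma 7, as in Theorem 2. For the profile $u_{A^n}$, replace $\mathcal X^\ell$ by the exact $x$-flow of Lemma 4. This removes the factor involving $z_1$ from $\Lambda$. ∎

Since $\kappa_m\le1/(2m+1)!$, a choice $m=O(N/\log N)$ gives $\kappa_m\le e^{-2y_0N}$. For analytic data, the fully discrete error is then at most $C_y(1+t_n)e^{-2yN}$, even at the largest steps allowed by (17).

### 3.4 Breathers and Modulation Instability

**Corollary 4.** *If $\gamma_j=0$ for all large $|j|$, then $\psi_N=\psi$ for all large $N$. This holds in particular for every $\pi$-periodic Akhmediev breather.*

*Proof.* The hypothesis gives $\varepsilon_N=0$ for large $N$, so Theorem 2 applies. As $t\to\infty$, an Akhmediev breather converges uniformly to a spatially constant wave of some amplitude $\alpha$, up to a phase. The discriminant is conserved, phase invariant and continuous in the potential. Therefore $\Delta=\cos(\pi\sqrt{\lambda^2+\alpha^2})$. Then $1-\Delta^2$ vanishes at $\pm\sqrt{j^2-\alpha^2}$, so $\gamma_j=0$ for large $|j|$. ∎

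A plane wave perturbed by finitely many random Fourier modes is an entire function. Theorems 2 and 3 therefore apply to every realization of such noise-seeded modulation instability. For a fixed band and a bounded noise amplitude, the constants are uniform. They do not deteriorate as the noise tends to zero and the datum approaches the unstable wave.

## 4 Discussion

Linear error growth is compatible with the exponential sensitivity of (1) because the truncation error has a special form. By (11), inside the disc $A^0$ is a nonvanishing multiple of a holomorphic conjugate of the exact traceless monodromy, evaluated at a slightly displaced spectral parameter. The degeneracies of the low spectrum, which carry the homoclinic structure, are kept. The only error that accumulates is the phase $P_+D$ in Proposition 6, and its bound is linear in time.

For analytic data, accuracy $\epsilon$ on $[0,T]$ requires only $N=O(\log(T/\epsilon))$. A Gronwall bound of the form $e^{CT-cN}$ guarantees the same accuracy only when $N$ is at least proportional to $T$. The exponent in Theorem 2 can be taken arbitrarily close to $2y_0$, the decay rate of the Fourier coefficients of the datum.

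The method has limitations:

- The theorems assume exact arithmetic and an exact encoding (11). The encoding uses convergent iterations involving the monodromy of $\psi_0$. We have not analyzed its cost, or the conditioning of the polynomial basis.
- If a perturbed datum is encoded, the solver follows the solution from that datum with the stated bounds. It cannot remove the sensitivity of the equation to its data, and rounding errors may be amplified in the same way.
- The step restriction (17) is of the usual explicit type, and the powers of $N$ in the bounds have not been optimized.
- The construction relies on integrability and does not extend directly to general nonlinearities.

## 5 Conclusion

The periodic focusing NLSE admits a finite-dimensional, spectrally accurate discretization with explicit steps that conserves all of its integrals. The error grows at most linearly for all time and for all smooth data, including modulationally unstable and homoclinic data. The construction also makes periodic finite-gap approximation quantitative, with an exponential rate for analytic data and control over exponentially long times.
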